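\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\sR}{\mathsf R}
\newcommand{\sN}{\mathsf N}
\newcommand{\fg}{\mathfrak g}

\begin{document}
\title{Flat bands in three-dimensional crystals\\ of spherical resonators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The band asymptotics of a high-contrast crystal depend on whether the reference frequency lies in the quasiperiodic Dirichlet spectrum of the exterior of the resonators. It has been conjectured that this exterior problem has no flat bands. We prove that the conjecture fails when the unit cell may contain countably many resonators. We construct a triply periodic family of disjoint balls such that the Euclidean Laplacian, with the sound-soft condition on the balls, has an eigenvalue. The eigenfunction decays double exponentially, and it is analytic and nontrivial in a connected periodic system of channels. The proof combines a junction that raises the transverse frequency of a wave, arrays of small spheres with prescribed reflection coefficients, and a reciprocity identity on the universal cover of the cubic lattice. The case of finitely many resonators per cell remains open.
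\end{abstract}

\tableofcontents

\section{Introduction}

A flat band is a Bloch band function that does not depend on the quasiperiodicity. At its frequency a perfectly ordered medium stores energy without transporting it. Flat bands are common in tight-binding models, where interference confines a mode to finitely many sites. For the Helmholtz equation, unique continuation forbids such confinement, and flat bands are generally expected not to exist.

This expectation enters the theory of Fabry--P\'erot resonances developed by Ammari, Li, Liu, Shao and Uhlmann \cite{ALLSU}. For a crystal of contrast $\delta$, they show that the Bloch frequencies near an interior Neumann frequency are shifted by $O(\delta)$, unless that frequency is also a quasiperiodic Dirichlet frequency of the exterior. In the latter regime, their Case~2, the shifts can be of order $\delta^{1/2}$. They conjecture that Case~2 occurs only for a null set of quasiperiodicities, and observe that this would follow if the exterior Dirichlet Laplacian had no flat bands \cite[Section~4.1]{ALLSU}.

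Flat bands are excluded for Schr\"odinger operators in the whole space \cite{Th} and in straight cylinders \cite{FK}, for planar operators and waveguides with regular coefficients \cite{SS,SW}, under a mirror symmetry \cite{Fr}, and for generic coefficient tensors \cite{FH}; see the survey \cite{Ku}. The preprint \cite{KT} asserts their absence for smooth perforations, but the orthogonality identity in its proof needs the normal derivative to vanish on the holes as well. In the other direction, there are flat bands for H\"older continuous tensors that violate unique continuation \cite{Fi}, and on certain non-Euclidean periodic manifolds \cite{KOS}.

We prove that sound-soft spheres in a homogeneous three-dimensional medium can produce a flat band. The spheres are pairwise disjoint and form a crystal of full rank. The setting differs from that of \cite{ALLSU} in one respect: the cell contains countably many resonators. Our result therefore does not decide the conjecture for finitely many. It shows that the conjecture cannot follow from periodicity, the Helmholtz equation and the boundary condition alone.

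The eigenfunction is a wave whose transverse frequency grows geometrically from cell to cell. Passing a solution to ever higher Fourier modes is the idea behind the counterexamples of Pli\'s \cite{Pl} and Meshkov \cite{Me}. The closest earlier work is that of Krymskii, Logunov and Pagano \cite{KLP}, who obtain double exponential decay in a cylinder by varying a nonperiodic coefficient tensor. Here the coefficients are constant, and one cell must perform all the steps in all directions. The gain in frequency comes from a junction between a wide and a thin channel, which we analyze by the duality method of Lebeau and Robbiano \cite{LR}. Arrays of small spheres convert modes and cancel the remaining errors. Reciprocity makes the conditions on these arrays overdetermined, and we show that the surplus conditions hold automatically.

The paper is organized as follows. Section~\ref{s2} states the result. Section~\ref{s3} treats the control of evanescent modes. In Section~\ref{s4} we construct arrays of spheres with prescribed reflection, and in Section~\ref{s5} we assemble the crystal and its eigenfunction. The appendix describes the cavity in which the wave originates.

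\section{The exterior Dirichlet problem}\label{s2}

Let $\Lambda=\Z^3$, $Y=(0,1)^3$ and $Y^*=\R^3/2\pi\Z^3$. Let $D=\bigcup_{j\ge1}D_j$, where the $D_j$ are open balls with pairwise disjoint closures contained in $Y$. We denote by $\mathcal H$ the self-adjoint operator associated with the closed form $\int|\nabla u|^2$ on
\[
\mathcal V=\{u\in H^1(\R^3):\ u=0\text{ a.e. in }D+\Lambda\}.
\]
By monotone convergence of forms, $\mathcal H$ is the strong resolvent limit, as $N\to\infty$, of the Dirichlet Laplacians outside $(D_1\cup\dots\cup D_N)+\Lambda$. We write $\sigma_{\alpha,\rm Dir}$ for the discrete spectrum of the same form on $\alpha$-quasiperiodic functions.

\begin{theorem}\label{main}
There are such balls $D_j$, a number $\lambda>0$ and a real function $U\in\mathcal V$ with $\mathcal HU=\lambda U$ and the following properties.
\begin{enumerate}
\item[(i)] For every $\alpha\in Y^*$, the Bloch wave $\sum_{\gamma\in\Lambda}e^{-\mathrm i\alpha\cdot\gamma}U(\cdot+\gamma)$ is nonzero. Hence $\lambda\in\sigma_{\alpha,\rm Dir}$ for every $\alpha$.
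\item[(ii)] $\|U\|_{H^1(Y+\gamma)}\le C\exp(-e^{|\gamma|})$ for all $\gamma\in\Lambda$.
\item[(iii)] $U$ is real analytic, and not identically zero, on a connected $\Lambda$-periodic open set disjoint from $\overline{D+\Lambda}$.
\end{enumerate}
\end{theorem}

By (iii), $U$ is neither compactly supported nor confined to an enclosed cavity. Take the exterior wave speed equal to $1$, put $\omega_0=\sqrt\lambda$, and choose the interior speed $v_b$ so that $\omega_0^2/v_b^2$ is a Neumann eigenvalue of $D_1$. We obtain the following consequence.

\begin{corollary}
With countably many resonators per cell, the two conditions defining Case~2 in \cite{ALLSU} can hold at one frequency $\omega_0$ for all $\alpha\in Y^*$.
\end{corollary}

\begin{remark}
The balls are of two kinds. Those of the first kind fill, up to a null set, the complement of a connected periodic Lipschitz domain $\Omega_0$. Those of the second kind lie in $\Omega_0$, have summable radii, and accumulate only on six rectangles per cell. No boundary condition is imposed on these rectangles. Thus $\mathcal H$ is not the Dirichlet Laplacian of the open set $\R^3\setminus\overline{D+\Lambda}$.
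\end{remark}

\section{Control of evanescent modes}\label{s3}

In this section, we show that finitely many outgoing modes of a junction can be prescribed through another outlet, and we estimate the cost. From now on all functions are real unless written otherwise, $0<\lambda<1$, and a \emph{solution} satisfies $(\Delta+\lambda)u=0$ and vanishes on the walls. The period will be rescaled to $1$ at the end.

\subsection{Scattering operators}

A \emph{body} is a bounded domain with finitely many flat \emph{ports}, near which it is a straight tube with a rectangle or a disc as cross-section. We require that
\[
\mathcal E(u)=\int|\nabla u|^2-\lambda u^2
\]
be coercive on the $H^1$ functions that vanish on the rest of the boundary. Let $\varphi_\eta$ be the normalized Dirichlet eigenfunctions of the ports, with eigenvalues $\kappa_\eta^2+\lambda$. All our ports have $\kappa_\eta>0$. We call $\eta$ a \emph{mode} and $\kappa_\eta$ its \emph{frequency}. If $t$ is the outward distance from a port, a solution in the tube has the form
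\[
u=\sum_\eta(2\kappa_\eta)^{-1/2}\bigl(a_\eta e^{\kappa_\eta t}+b_\eta e^{-\kappa_\eta t}\bigr)\varphi_\eta .
\]
Here $a$ is the \emph{incoming} and $b$ the \emph{outgoing} wave. Prescribing $a\in\ell^2$ is a coercive Robin problem, which defines the scattering operator $b=Sa$. Green's formula gives
\begin{equation}\label{contr}
S=S^\top,\qquad 2\mathcal E(u)=\|a\|^2-\|b\|^2,\qquad \|S\|\le1 .
\end{equation}
We write $e_\eta$ for the unit vectors, $\kappa$ for the diagonal operator of frequencies, and $P_\mu$ for the projection onto the modes of frequency at most $\mu$. A tube of length $L$ transmits waves by $e^{-L\kappa}$.

We use two standard estimates.
\begin{enumerate}
\item[(S)] Let $\Sigma$ be a disc, a rectangle or an interval, and let $\omega\subset\Sigma$ be open and nonempty. Every combination $\phi$ of Dirichlet eigenfunctions with eigenvalues at most $\mu^2$ satisfies $\|\phi\|_{L^2(\Sigma)}\le Ce^{C\mu}\|\phi\|_{L^2(\omega)}$ \cite{JL}. Rectangles and intervals reduce to tori by odd reflection.
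\item[(P)] Let $\mathcal U$ be a bounded domain, $\mathcal K\subset\mathcal U$ compact and $\mathcal B\subset\mathcal U$ a ball. There are $C$ and $\vartheta\in(0,1)$ such that $\|u\|_{L^2(\mathcal K)}\le C\|u\|_{L^2(\mathcal B)}^\vartheta\|u\|_{L^2(\mathcal U)}^{1-\vartheta}$ whenever $(\Delta+\lambda)u=0$ in $\mathcal U$. The same holds for harmonic functions \cite{ARRV}.
\end{enumerate}

\begin{lemma}\label{control}
Fix a body and one of its ports $i$, and let $O$ be the set of the other ports. There is $C$ with the following property for all $\mu\ge1$. For every wave $g=P_\mu g$ on $O$ there is a wave $f=P_{C\mu}f$ incoming at $i$, linear in $g$, with $P_\mu S_{Oi}f=g$ and $\|f\|\le e^{C\mu}\|g\|$.
\end{lemma}

\begin{proof}
By duality and \eqref{contr}, it suffices to show that $\|P_{C\mu}S_{iO}g\|\ge e^{-C\mu}$ when $g=P_\mu g$ has norm $1$. We then take for $f$ the solution of least norm.

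Let $u$ be the solution with incoming wave $g$, continued into the tubes. For every mode and every $X\ge0$ we have $\int_X^{X+1}(ae^{\kappa t}+be^{-\kappa t})^2dt\ge ca^2$. Choose a port on which $g$ is largest, and $\omega$ compactly contained in its cross-section. By (S), the modes of $u$ of frequency at most $\mu$ have norm at least $e^{-C'\mu}$ on $(X,X+1)\times\omega$, with $C'$ independent of $X$. The other modes are outgoing and contribute at most $Ce^{-X\mu}$. Fix $X$ so large that $u$ has norm at least $\frac12e^{-C'\mu}$ on this set.

On the body and the tubes up to $t=X+2$, the norm of $u$ is at most $Ce^{(X+2)\mu}$. By (P), its norm is at least $e^{-C''\mu}$ on any fixed interior ball. Take this ball in the tube $i$ at $t\ge1$. There $u$ is outgoing, and the modes of frequency above $C\mu$ contribute $O(e^{-C\mu})$. The claim follows for large $C$.
\end{proof}

\subsection{A junction with frequency gain}\label{s32}

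For small $\epsilon>0$, consider the product of $\{0<y<\pi\}$ with the planar domain
\[
\{-1<x<0,\ |z|<\tfrac\pi2\}\ \cup\ \{0\le x<3\epsilon,\ |z|<\tfrac\epsilon2\}\ \cup\ \{\epsilon<x<2\epsilon,\ \tfrac\epsilon2\le z<2\epsilon\}.
\]
This \emph{junction} has a wide port $\rm w$ at $x=-1$ and two thin ports, $\rm t$ at $x=3\epsilon$ and $\rm d$ at $z=2\epsilon$. It is a body because $\lambda<1$. Its modes are pairs $(m,n)$ of positive integers, where $\sin my$ is the factor in $y$, and
\[
\kappa^2=m^2+n^2-\lambda\ \text{ at w},\qquad \kappa^2=m^2+\theta n^2-\lambda\ \text{ at t and d},\qquad\theta=\pi^2/\epsilon^2 .
\]
We call $m$ the \emph{sector}. Note that $\kappa\ge m$. The scattering operator preserves sectors, and so does the map $g\mapsto f$ of Lemma~\ref{control}.

Part (b) of the next lemma is the source of the gain: modes of frequency about $J/\epsilon$ are controlled by modes of frequency about $m+J$.

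\begin{lemma}\label{gain}
There is an absolute integer $C_0$, and for small $\epsilon$ a constant $C_\epsilon$, such that the following holds in each sector $m$ and for each integer $J\ge\epsilon m$.
\begin{enumerate}
\item[(a)] The outgoing modes $n\le J$ at $\rm d$ can be prescribed by a wave incoming at $\rm t$ in the modes $n\le C_0J$.
\item[(b)] The outgoing modes $n\le J$ at both $\rm t$ and $\rm d$ can be prescribed by a wave incoming at $\rm w$ in the modes $n\le C_0J$.
\end{enumerate}
In both cases the incoming wave has norm at most $e^{C_\epsilon J}$ times that of the prescribed data.
\end{lemma}

\begin{proof}
We argue by duality again. Let $F(x,z)\sin my$ be the solution with a unit incoming wave in the modes $n\le J$ of the thin ports. Put $k^2=m^2-\lambda$, so that $Fe^{\mathrm iky}$ is harmonic. Dilate the plane by $1/\epsilon$. On bounded sets the domain becomes independent of $\epsilon$. The planar energy $\int|\nabla F|^2+k^2F^2$ is unchanged, and it is bounded by \eqref{contr}. The modes $n\le J$ now have frequency at most $4J$, and the others have frequency at least $J$.

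Repeat the proof of Lemma~\ref{control}, using (S) on an interval and (P) for $Fe^{\mathrm iky}$. It shows that the mean square of $F$ on any fixed disc of the dilated domain is at least $e^{-CJ}$, where $C$ depends only on the disc. For a wave incoming at $\rm d$, a disc in the tube $\rm t$ gives (a).

For (b), return to the original scale. For a large absolute constant $A$, we have found a point $p$ within distance $\epsilon$ of $(-A\epsilon,0)$ with $|F(p)|\ge e^{-CJ}$. In the wide half-strip $F$ decays, so
\[
F(p)=\int_I\mathcal P(z)F(0,z)\,dz,\qquad I=(-\epsilon/2,\epsilon/2),
\]
where $\mathcal P$ is the normal derivative of the Green function $G(p,\cdot)$ of $-\Delta+k^2$. Comparison with the Laplacian in a half-plane shows that $G$ is bounded by an absolute constant within distance $A\epsilon/2$ of the origin. After odd reflection in $x=0$, the function $Ge^{\mathrm iky}$ is harmonic and bounded in a ball of that radius. Hence $\mathcal P$ extends holomorphically to $|z|<cA\epsilon$, where it is $O(1/\epsilon)$.

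Fix $A$ so large that $\mathcal P/\cos z$ is a holomorphic function of $\zeta=\sin z$ on $|\zeta|\le\epsilon$, bounded by $C/\epsilon$. On $I$ we have $|\zeta|\le\epsilon/2$, and the energy bound gives $\|F\|_{L^1(I)}\le C\epsilon$. Taylor's formula therefore yields
\[
e^{-CJ}\le C2^{-C_0J}+C\epsilon^{-C_0J}\sum_{l<C_0J}\Bigl|\int_IF(0,z)\cos z\,\sin^lz\,dz\Bigr| .
\]
For a large absolute $C_0$ the first term on the right is absorbed. The functions $\cos z\sin^lz$ with $l<C_0J$ are bounded and lie in the span of the first $C_0J$ modes of the wide strip. Hence these outgoing modes have norm at least $e^{-C_\epsilon J}$ at $x=0$. Moving to $x=-1$ costs a factor $e^{-m-C_0J}$, and $m\le J/\epsilon$.
\end{proof}

\section{Arrays of spheres with prescribed reflection}\label{s4}

In this section, we place balls in a closed thin tube so that a sparse family of columns of its reflection matrix can be adjusted. We assume from now on that, for some positive integers $\ell,\ell'$,
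\begin{equation}\label{arith}
\theta=\sqrt2\,\ell^2,\qquad\lambda=2^{1/5}/\ell' .
\end{equation}
Constants in this section may depend on $\ell$ and $\ell'$. Consider the tube $(-\infty,1)\times\Sigma$, $\Sigma=(0,\pi)\times(0,\epsilon)$, with a wall at $x=1$ and balls in $0<x<1$. Put
\[
u_\eta=(2\kappa_\eta)^{-1/2}e^{-\kappa_\eta x}\varphi_\eta,\qquad u_\eta^+=(2\kappa_\eta)^{-1/2}e^{\kappa_\eta x}\varphi_\eta .
\]
In front of the balls, the total field with incident wave $u_\eta$ is $\tilde u_\eta=u_\eta+\sum_{\eta'}\sR_{\eta'\eta}u^+_{\eta'}$. By \eqref{contr}, $\sR$ is a symmetric contraction. Applying \eqref{contr} at the section $x=x_0$ shows that, if all balls lie in $x>x_0$,
\begin{equation}\label{depth}
|\sR_{\xi\eta}|\le e^{-x_0(\kappa_\xi+\kappa_\eta)} .
\end{equation}

\subsection{Two preliminary lemmas}

\begin{lemma}\label{nonres}
Consider a sum $\pm\kappa_1\pm\kappa_2\pm\kappa_3\pm\kappa_4$ of four frequencies of the tube, all at most $T$, where $T\ge2$. Either its terms cancel in pairs, each pair coming from a single mode, or its modulus is at least $T^{-C}$.
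\end{lemma}

\begin{proof}
Write $\kappa_i^2=\alpha_i-\lambda$. The number $\alpha_i=m_i^2+\theta n_i^2$ determines the mode. If the sum vanishes, squaring three times gives
\[
\bigl[(\alpha_1+\alpha_2-\alpha_3-\alpha_4)^2-4\kappa_1^2\kappa_2^2-4\kappa_3^2\kappa_4^2\bigr]^2=64\prod_i(\alpha_i-\lambda).
\]
This equation has degree at most $4$ in $\lambda$, and $\lambda$ has degree $5$ over $\mathbb Q(\sqrt2)$. It is therefore a polynomial identity, so the product is a square and the $\alpha_i$ coincide in pairs. As the sum vanishes, the pairs can be chosen with opposite signs. If the sum is nonzero, $\ell'$ times it is an algebraic integer of degree at most $160$ whose conjugates are $O(T)$. Its norm is at least $1$ in modulus, which gives the bound.
\end{proof}

\begin{lemma}\label{small}
To a finite configuration add finitely many balls $B(q,r_q)$. Suppose that $2r_q\le d\le1$, and that the balls $B(q,2d)$ are disjoint, lie in the part $x>0$ of the tube, and avoid the old balls. Let $M_\eta$ bound the old field $|\tilde u_\eta|$ on them. Then $\sR_{\xi\eta}$ changes by
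\[
-4\pi\sum_qr_q\tilde u_\xi(q)\tilde u_\eta(q)+O\Bigl(d^{-1}\bigl(\textstyle\sum_qr_q\bigr)^2M_\xi M_\eta\Bigr).
\]
\end{lemma}

\begin{proof}
Let $v_\xi$ minimize $\mathcal E$ among the $H^1$ functions that equal $\tilde u_\xi$ on the new balls and vanish on the walls and the old balls. The new field is $\tilde u_\xi-v_\xi$. By Green's formula the change is $-\mathcal E(v_\xi,v_\eta)$.

Let $\chi_q$ be $\min(1,r_q/|\cdot-q|)$ times a smooth radial cutoff that passes from $1$ to $0$ between the radii $d/2$ and $d$. Put $v_\xi^0=\tilde u_\xi\sum_q\chi_q$. Integration by parts and Taylor's formula, whose linear term drops out by symmetry, give
\[
\mathcal E(v^0_\xi,v_\eta^0)=\sum_q\int\tilde u_\xi\tilde u_\eta|\nabla\chi_q|^2=\sum_q\Bigl(4\pi r_q\tilde u_\xi(q)\tilde u_\eta(q)+O(r_q^2d^{-1}M_\xi M_\eta)\Bigr).
\]
The difference $v_\xi^0-v_\xi$ is the $\mathcal E$-orthogonal projection of $v_\xi^0$ onto the functions that vanish on all balls. Its energy norm is bounded by the $L^{6/5}$ norm of $(\Delta+\lambda)v_\xi^0=\sum_q(2\nabla\tilde u_\xi\cdot\nabla\chi_q+\tilde u_\xi\Delta\chi_q)$ outside the balls, which is $O(M_\xi d^{-1/2}\sum r_q)$. Orthogonality completes the proof.
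\end{proof}

\subsection{Adjustable columns}

Let $\Xi$ be a set of modes and $K\ge1$. Denote by $\mathcal I$ the set of pairs $(\xi,\eta)$ such that $\xi\in\Xi$, $\kappa_\eta\le K\kappa_\xi$, and $\eta$ is not an element of $\Xi$ of higher frequency than $\xi$. Each unordered pair occurs at most once in $\mathcal I$.

\begin{proposition}\label{refl}
For each $K$ there is $T_*$ with the following property. Suppose that all modes in $\Xi$ have frequency at least $T_*$, and that for every $T$ at most $T^{1/10}$ of them have frequency at most $T$. Then there are numbers $\beta_\xi\in[0,\frac12]$ and $w_{\xi\eta}\ge4e^{-\kappa_\xi}$, and for each array $c=(c_{\xi\eta})_{\mathcal I}$ with $|c_{\xi\eta}|\le w_{\xi\eta}$ a configuration of disjoint closed balls, such that
\begin{equation}\label{target}
|\sR_{\xi\eta}(c)+\beta_\xi\delta_{\xi\eta}-c_{\xi\eta}|\le w_{\xi\eta}/2,\qquad(\xi,\eta)\in\mathcal I .
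\end{equation}
The balls have summable radii and accumulate only at $x=0$. Every entry of $\sR(c)$ is continuous in $c$ for the product topology.
\end{proposition}

\begin{proof}
We use one layer of balls for each range of frequencies. Layers for higher frequencies lie closer to $x=0$, so that they screen the earlier ones. Put $\rho=1/(10(K+1))$, fix an integer $\Gamma\ge10/\rho$, and set
\[
x_i=\Gamma^{-i},\qquad T_i=\Gamma^{2i},\qquad X_i=x_{i-1}T_i=\Gamma^{i+1},\qquad\delta_i=e^{-(1-2\rho)X_i}.
\]
We use the indices $i\ge i_0$, with $i_0$ large, and take $T_*=T_{i_0}$. Let $\mathcal I_j$ consist of the pairs in $\mathcal I$ for which $s=\kappa_\xi+\kappa_\eta$ lies in $[T_j,T_{j+1})$. For such a pair define
\[
w_{\xi\eta}=e^{-(1-\rho)X_j-x_js}.
\]
Then $w_{\xi\eta}\ge e^{-2x_{j-1}s}\ge4e^{-\kappa_\xi}$ when $i_0$ is large.

\emph{Step 1: the layer $i$.} Write $T=T_{i+1}=X_i^2$ and $P=\lfloor T^{1/10}\rfloor$. Consider the planes $x=x_i+lT^{-2}$, $1\le l\le8P$. We seek functions
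\[
v_l=\sum_\zeta v_{l\zeta}\cos(\zeta_1y)\cos(\zeta_2\pi z/\epsilon),\qquad 0\le\zeta_1,\zeta_2\le2T,
\]
on these planes such that, for all $\xi\in\Xi$ and all $\eta$ with $\kappa_\xi,\kappa_\eta<T$,
\begin{equation}\label{moments}
\sum_l\int_\Sigma v_lu_\xi u_\eta=-c_{\xi\eta}\mathbf 1_{\mathcal I_i},\qquad\sum_l\int_\Sigma v_lu_\xi u_\eta^+=0 .
\end{equation}
In the first condition the pair is regarded as unordered.

The product $\varphi_\xi\varphi_\eta$ contains at most four cosine harmonics, and one of them is $\zeta=\xi+\eta$. A given harmonic occurs for at most $4P$ pairs. For fixed $\zeta$, only the sums $\sum_lv_{l\zeta}e^{-\sigma(x_i+lT^{-2})}$ with $\sigma=\kappa_\xi\pm\kappa_\eta$ for these pairs enter \eqref{moments}. We set all these sums equal to zero, except when the pair lies in $\mathcal I_i$, $\zeta=\xi+\eta$ and $\sigma=\kappa_\xi+\kappa_\eta$. In that case we assign the value required by \eqref{moments}. By Lemma~\ref{nonres}, such an exponent arises from no other pair or sign, and distinct exponents differ by at least $T^{-C}$.

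This is a Vandermonde system of size at most $8P$, whose inverse has norm $T^{O(P)}=e^{o(X_i)}$. We obtain $v_l$, linear in $c$, with $|v_l|\le e^{-(1-\rho)X_i+o(X_i)}\le\delta_i/2$.

On each plane, take the midpoints $q$ of a $10T\times10T$ subdivision of $\Sigma$. Place at $q$ a ball of radius
\[
r_q=\frac{|\Sigma|}{4\pi(10T)^2}\,\bigl(\delta_i+v_l(q)\bigr)>0 .
\]
The midpoint rule is exact for the trigonometric polynomials in \eqref{moments}. So the measure $\mu_i=4\pi\sum r_q\delta_q$ has the moments \eqref{moments}, plus those of the constant density $\delta_i$. The latter vanish unless $\xi=\eta$.

\emph{Step 2: the effect of one layer.} Let $\sR^{(i)}$ be the reflection matrix of the wall and the layers up to $i$. Apply Lemma~\ref{small} with $d=T^{-2}/4$. All the balls $B(q,2d)$ lie in $x_i<x<x_i+1/T$. By \eqref{depth}, the field $\tilde u_\eta$ of the earlier layers satisfies $|\tilde u_\eta-u_\eta|\le T^Ce^{-x_{i-1}\kappa_\eta}$ there, and its reflected modes of frequency at least $T$ contribute at most $T^Ce^{-x_{i-1}T/2}$. By \eqref{moments}, the other reflected modes are orthogonal to $u_\xi$ with respect to $\mu_i$, except for $u_\xi^+$. The coefficient of that mode is at most $e^{-x_{i-1}s}$. Hence, for $\xi\in\Xi$ and $\kappa_\xi,\kappa_\eta<T$,
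\begin{equation}\label{incr}
\sR^{(i)}_{\xi\eta}-\sR^{(i-1)}_{\xi\eta}=-\int u_\xi u_\eta\,d\mu_i+X_i^CO\Bigl(\delta_i^2e^{-x_is}+\delta_ie^{-x_{i-1}\kappa_\xi-x_i\kappa_\eta}+e^{-\Gamma^2X_i/2}\Bigr).
\end{equation}
Moreover, for any two modes the increment is $O(X_i^C\delta_i)$. So the entries converge uniformly in $c$, and the limit is continuous. It is the matrix $\sR(c)$ of the full configuration, because orthogonal projections onto a decreasing sequence of closed subspaces converge strongly to the projection onto their intersection.

\emph{Step 3: summation.} Let $(\xi,\eta)\in\mathcal I_j$. We have
\[
\kappa_\xi\ge10\rho s,\qquad x_{j-1}s\ge X_j,\qquad x_js\le\Gamma X_j,\qquad w_{\xi\eta}\ge e^{-(1+\Gamma)X_j}.
\]
The main terms of \eqref{incr} for $i=j$ and $i=j+1$ add up to $c_{\xi\eta}-\beta_\xi\delta_{\xi\eta}$. Here $\beta_\xi\in[0,\frac12]$ comes from the constant densities and does not depend on $c$. The remaining contributions are bounded as follows, up to powers of $X_i$.
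\begin{itemize}
\item By \eqref{depth}, $|\sR^{(j-1)}_{\xi\eta}|\le e^{-x_{j-1}s}\le e^{-(1-\rho/10)X_j-x_js}$.
\item For $i=j$, the first two errors in \eqref{incr} are at most $e^{-(1+7\rho)X_j-x_js}$.
\item For $i=j+1$, the first error is at most $e^{-1.8\Gamma X_j}$. Since $x_j\kappa_\eta\le(1-10\rho)X_{j+1}$, the second is at most $e^{-8\rho\Gamma X_j-x_js}\le e^{-80X_j-x_js}$.
\item The third errors and the increments with $i\ge j+2$ add up to at most $e^{-\Gamma^2X_j/3}$.
\end{itemize}
The total is $O(e^{-\rho X_j/2})w_{\xi\eta}$, which proves \eqref{target} for large $i_0$.
\end{proof}

\section{The crystal and its flat band}\label{s5}

We now connect the elements of Sections~\ref{s3} and \ref{s4}. The parameters are chosen in the order $\lambda,\,Q,\,\epsilon,\,H,\,B,\,K,\,h_0,\,L$.

\subsection{Geometry}

The \emph{node} is a ball of radius $10$ with seven short straight outlets. Six of them have square cross-sections of side $\pi$ and point along the coordinate axes. The seventh has the unit disc as cross-section. Its direction $\mathbf n$ is close to that of $(1,1,1)$ and has rationally independent components. Choose $\lambda$ as in \eqref{arith}, so small that the node is a body. Let $\sN$ be its scattering operator, and let $C_\sN\ge1$ be a constant for Lemma~\ref{control} that is valid for each of its ports. Fix an integer $Q$, and then a small $\epsilon$ compatible with \eqref{arith}, such that
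\[
Q\ge\max(128C_\sN,100C_0),\qquad2C_0\epsilon Q^{24}\le1 .
\]

A \emph{station} is the junction of Section~\ref{s32}, with its port $\rm d$ prolonged by a tube of length $H$. This tube is closed by a \emph{reflector}, which is the part $-1<x<1$ of the tube of Section~\ref{s4}.

Place a node at each point of a cubic lattice. Join neighboring nodes along each edge by the chain
\[
\text{wide tube -- station -- thin tube -- station -- wide tube},
\]
in which the three tubes have length $L$ and the two ports $\rm t$ face each other. A cell thus contains six stations. To the seventh outlet attach a tube of length $L$, followed by the neck and the cavity of Proposition~\ref{cavity}. The cavity will be independent of $L$, and its neck will have length $O(L)$.

After division by the period, this structure lies within $O(1/L)$ of the lattice edges and of the translates of a bounded segment in the direction $\mathbf n$. By the choice of $\mathbf n$, these segments and edges meet only at lattice points. For large $L$ we therefore obtain a connected periodic Lipschitz domain $\Omega_0$. Balls will be removed from its reflectors and cavities.

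\subsection{The covering tree}

We first construct a solution on the cover of $\Omega_0$ obtained by gluing copies of the cell along the Cayley tree of the free group $\mathbb F$ on three generators. Its root is the identity $o$. A \emph{site} $s=(v,a)$ is the station of the cell $v\in\mathbb F$ that faces the cell $va$, where $a$ is one of the six letters. Sites with the same letter are \emph{parallel}; they carry the same reflector.

For $v\ne o$, the site that faces the root is the \emph{entry} of $v$. All other sites are \emph{exits}. An exit $s$ faces an entry, which we denote by $s^+$. The \emph{forward} port is $\rm t$ for an exit and $\rm w$ for an entry. The other of these two ports is the \emph{backward} port.

Number the letters $0,\dots,5$. Let $\iota(v)$ be the number of the last letter of $v$, with $\iota(o)=0$, and put
\[
h(v)=h_0+6|v|+\iota(v),\qquad N_v=Q^{2h(v)} .
\]
Each step away from the root increases $h$ by an integer between $1$ and $11$. A site $s$ of the cell $v$ receives a scale $N_s$ and a cutoff $M_s$:
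\[
\text{exit: }\ N_s=N_v,\quad M_s=QN_{s^+}\le Q^{24}N_s;\qquad\text{entry: }\ N_s=QN_v,\quad M_s=N_s/2 .
\]
Let $P_s$ be the projection onto the modes of the forward port of frequency at most $M_s$.

There are $O(5^n)$ sites with $|v|\le n$, whereas $N_v\ge Q^{2h_0+12|v|}$. For large $h_0$ we can therefore assign distinct integers $m_s\in[N_s,2N_s)$ to the sites. We call the reflector mode $\xi_s=(m_s,1)$ the \emph{tag} of $s$, and write $e_s=e_{\xi_s}$ and $\kappa_s=\kappa_{\xi_s}\in[N_s,3N_s]$. For large $h_0$, the tags of each family of parallel sites form a set $\Xi$ as in Proposition~\ref{refl}, and $\sum_se^{-N_s}$ is as small as we wish.

Write $s\prec s'$ if the two sites are parallel and $m_s<m_{s'}$. Such a pair is \emph{crossing} if $s$ is an exit, $s'$ is an entry, and $m_{s'}\le M_s$. The group acts on sites by $\fg(v,a)=(\fg v,a)$. The term $\iota(v)$ in the definition of $h$ serves the next lemma.

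\begin{lemma}\label{cross}
For each $\fg\ne o$ there is at most one site $s$ such that $s$ and $\fg s$, in some order, form a crossing pair.
\end{lemma}

\begin{proof}
One of $s,\fg s$ is an exit and the other an entry only if $s$ lies on the geodesic $o=v_0,\dots,v_n=\fg^{-1}$. Put $\alpha_i=h(v_i)$ and $\beta_i=h(\fg v_i)$. The site of $v_i$ facing $v_{i+1}$ gives a crossing pair exactly when $\alpha_i\le\beta_i\le\alpha_{i+1}$. The site of $v_{i+1}$ facing $v_i$ does so exactly when $\beta_{i+1}\le\alpha_{i+1}\le\beta_i$. The sequence
\[
\alpha_0-\beta_0,\quad\alpha_1-\beta_0,\quad\alpha_1-\beta_1,\quad\alpha_2-\beta_1,\quad\dots,\quad\alpha_n-\beta_n
\]
is strictly increasing. None of its terms vanishes. Indeed, the first and last terms compare the root with another vertex. For $0<i<n$, the words $v_i$ and $\fg v_i$ end in the distinct letters $v_{i-1}^{-1}v_i$ and $v_{i+1}^{-1}v_i$. The words $v_{i+1}$ and $\fg v_i$ end in mutually inverse letters. Crossing pairs thus correspond to changes of sign, and there is only one.
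\end{proof}

\subsection{The designed waves}

At its entrance $x=-1$, a reflector has the reflection operator
\[
e^{-\kappa}\sR(c)e^{-\kappa}=R^0+R^1(c),\qquad R^0=-\sum_{\xi\in\Xi}\beta_\xi e^{-2\kappa_\xi}e_\xi\otimes e_\xi .
\]
The operator $R^1(c)$ is symmetric and norm continuous in $c$, and $\|e^\kappa R^1e^\kappa\|\le2$. The operator $R^0$ preserves sectors and has norm at most $\frac12$. We regard it as part of the station.

Let $S$ be the scattering operator of the station without its reflector, and let the index $\rm p$ denote the two ports $\rm w,t$. Suppose that $\mathsf x$ is incoming at these ports, that $a$ enters the reflector, and that $R^0a+k$ returns from it. Then $a$ and the outgoing wave $\mathsf y$ are
\begin{equation}\label{station}
a=\sM\mathsf x+\mathsf rk,\qquad\mathsf y=\sS\mathsf x+\sM^\top k,
\end{equation}
where
\[
\sM=(1-S_{\rm dd}R^0)^{-1}S_{\rm dp},\qquad\mathsf r=(1-S_{\rm dd}R^0)^{-1}S_{\rm dd},\qquad\sS=S_{\rm pp}+S_{\rm pd}R^0\sM .
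\]
These operators preserve sectors and have norm at most $2$. The last two are symmetric. The equations describe a true solution when $k=R^1(c)a$.

\begin{lemma}\label{design}
There are $H$ and $C_1\ge1$, independent of $K$, $h_0$ and $L$, such that the following holds at every site when $h_0$ is large.
\begin{enumerate}
\item[(a)] There is a wave $f_s$ in the sector $m_s$, incoming at the backward port, with
\[
\|f_s\|\le e^{C_1N_s},\qquad\sM f_s=e_s+\varepsilon_s,\qquad\varepsilon_s\perp e_s,\qquad\|\varepsilon_s\|\le e^{-4\kappa_s},\qquad P_s\sS f_s=0 .
\]
Its frequency is at most $2m_s$ for an exit and at most $QN_s/4$ for an entry.
\item[(b)] There is a sector-preserving linear map $J_s$ on the range of $P_s$, with $\|J_s\|\le e^{C_1N_s}$ and with values of frequency at most $C_1N_s$. For every $g$, the wave $\sM^\top J_sg-g$ contains no mode of frequency at most $2M_s$ at either port.
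\end{enumerate}
\end{lemma}

\begin{proof}
(a) The only tag in the sector $m_s$ is $\xi_s$. If $a$ lies in this sector and has tag coefficient $1$, then the returning wave $R^0a=R^0e_s$ is known in advance and has norm at most $1$. Taking it into account, we prescribe the outgoing modes of the junction. At $\rm d$, in the frequencies up to $3\kappa_s$, we prescribe $e^{H\kappa_s}e_s$. For an exit we also prescribe zero at $\rm t$ in the frequencies up to $M_s$.

For an exit, use Lemma~\ref{gain}(b) with $J=\lceil\epsilon Q^{24}m_s\rceil$, so that $C_0J\le m_s$. For an entry, use Lemma~\ref{gain}(a) with $J=\lceil2\epsilon m_s\rceil$. This gives frequency at most $11C_0m_s\le QN_s/4$, and $P_s\sS f_s=0$ holds because $m_s>M_s$.

In both cases $\|f_s\|\le e^{(C'+H)\kappa_s}$, where $C'$ is independent of $H$. The modes at $\rm d$ that were not prescribed are damped by $e^{-3H\kappa_s}$ on their way to the reflector. This gives the bound on $\varepsilon_s$ for large $H$.

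(b) Lemma~\ref{control}, with $i=\rm d$ and $\mu=2M_s$, gives $k'$ with $P_\mu S_{\rm pd}k'=g$. Put $J_sg=(1-R^0S_{\rm dd})k'$, so that $\sM^\top J_sg=S_{\rm pd}k'$. The factor in front of $k'$ changes only tags in the sectors $m\le M_s$.
\end{proof}

Fix $B=16(C_1+1)$ and $K=2B$, and then $h_0$. Every later estimate holds for large $L$, uniformly over the tree. Put $E=e^{-L\kappa}$. The node with its seven tubes has the scattering operator $E\sN E$.

The \emph{input} of the node $v$ is the port leading to its entry if $v\ne o$, and the port leading to the cavity if $v=o$. Let $F$ be a wave on the other six ports, of frequency at most $4N_v$ and norm at most $e^{2C_1N_v}$. Apply Lemma~\ref{control} with $\mu=8N_v$ to $E^{-1}F$, and multiply the result by $E^{-1}$. We obtain an input wave $Z$, linear in $F$, of frequency at most $\nu_v=8C_\sN N_v$, such that
\begin{equation}\label{node}
\|Z\|\le e^{2L\nu_v},\qquad E\sN EZ=F+O(e^{-3LN_v})\quad\text{on the other six ports}.
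\end{equation}

For the root, take for $F$ the six waves $f_s$ of its exits, and call the result $Z_o$. Since $\|f_s\|\ge\frac12$, we have $\|Z_o\|\ge1$. Apply Proposition~\ref{cavity} with
\[
\nu=\nu_o,\qquad g_*=Z_o/\|Z_o\|,\qquad\delta=e^{-3L\nu_o}.
\]
It provides $g_\tau$, $R_\tau$ and $\mathsf e_\tau$ for $\tau\in[-1,1]$. Put $\mathsf t_o=\|Z_o\|$, and $\mathsf t_v=0$ for $v\ne o$.

For $v\ne o$, take for $F$ the five waves $f_s$ of its exits, together with $\sigma_vg_*$ at the port of the cavity. Here $\sigma_v$ is an unknown with $|\sigma_v|\le1$. Call the result $Z_v$.

Finally, we define amplitudes $A_v$, $A_s$ and forward waves $\mathsf z_s$. Put $A_o=1$, and $A_s=A_v$ for each exit $s$ of $v$. Set
\begin{align*}
A_{s^+}&=e^{-LM_s/2}A_s,&\mathsf z_s&=(A_{s^+}/A_s)E^{-1}f_{s^+}&&\text{if $s$ is an exit},\\
A_v&=e^{-LM_s/2}A_s,&\mathsf z_s&=(A_v/A_s)Z_v&&\text{if $s$ is the entry of $v$}.
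\end{align*}
The frequency of $f_{s^+}$ is at most $M_s/4$ in the first case, and $\nu_v\le M_s/8$ in the second. Hence $P_s\mathsf z_s=\mathsf z_s$ and $\|\mathsf z_s\|\le e^{-BN_s}$.

\subsection{Cancellation of the errors}

For a site $s$, the modes $\eta$ of its reflector fall into three classes: the \emph{owned} modes, for which $(\xi_s,\eta)\in\mathcal I$; the \emph{later tags} $\xi_{s'}$ with $s\prec s'$; and the remaining \emph{remote} modes, whose frequency exceeds $K\kappa_s$. The unknowns are the following.
\begin{itemize}
\item The arrays $c$ of the six reflectors, with $|c_{\xi\eta}|\le w_{\xi\eta}$, and $\tau\in[-1,1]$.
\item For each site, a wave $p_s$ at the ports $\rm w,t$ and a wave $\chi_s$ at the reflector, both of norm at most $e^{-BN_s}$. The wave $\chi_s$ is supported on the remote modes and on those later tags $\xi_{s'}$ for which $(s,s')$ is not crossing.
\item For each vertex, a wave $q_v$ entering the cavity, with $\|q_o\|\le2\mathsf t_o$ and $\|q_v\|\le2e^{-BN_v}$ for $v\ne o$.
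\item For $v\ne o$, the number $\sigma_v$, with $|\sigma_v|\le e^{-BN_v}$.
\end{itemize}
They range over a closed convex subset $\mathcal X$ of a countable product of Hilbert spaces. Given a point of $\mathcal X$, put
\[
\mathsf x_s=f_s+p_s,\qquad k_s=J_s\bigl(\mathsf z_s-P_s(\sS p_s+\sM^\top\chi_s)\bigr)+\chi_s,
\]
and define $a_s$ and $\mathsf y_s$ by \eqref{station}. Lemma~\ref{design} and the choice of $B$ give $P_s\mathsf y_s=\mathsf z_s$, $\|\mathsf y_s\|\le e^{2C_1N_s}$, and
\begin{equation}\label{bounds}
\|k_s\|\le e^{-3BN_s/4},\qquad\|a_s-\sM f_s\|\le4e^{-3BN_s/4},\qquad\|a_s-e_s\|\le e^{-3\kappa_s}.
\end{equation}

A reflector is a symmetric operator. It can return the waves $k_s$ at all parallel sites only if the \emph{defects}
\[
d(s,s')=\ip{k_s}{a_{s'}}-\ip{k_{s'}}{a_s}
\]
vanish. We impose this condition on all pairs that are not crossing.

Define a map $\Phi$ on $\mathcal X$, whose values we mark by hats. Let each site emit $A_s\mathsf y_s$, and let each cavity emit $A_v(\mathsf t_vg_\tau+R_\tau q_v)$. Propagate these waves by $E$ along the thin tubes and by $E\sN E$ through the nodes. Write the wave that arrives at the site $s$ as $A_s(f_s+\hat p_s)$, and the wave that arrives at the cavity of $v$ as $A_v\hat q_v$. Set
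\begin{align*}
\hat c_{\xi_s\eta}&=c_{\xi_s\eta}-e^{\kappa_s+\kappa_\eta}(R^1a_s-k_s)_\eta&&\text{if $\eta$ is owned},\\
(\hat\chi_s)_\eta&=(R^1a_s)_\eta&&\text{if $\eta$ is remote},\\
(\hat\chi_s)_{\xi_{s'}}&=(\chi_s)_{\xi_{s'}}-d(s,s')&&\text{if $s\prec s'$ is not crossing},\\
\hat\sigma_v&=\sigma_v-\ip{g_\tau}{\hat q_v}&&\text{if }v\ne o .
\end{align*}
Let $\hat\tau$ be the point of $[-1,1]$ nearest to $\tau-\mathsf e_\tau\mathsf t_o+\ip{g_\tau}{q_o}$.

\begin{proposition}\label{fixed}
For large $L$, the map $\Phi$ has a fixed point in $\mathcal X$.
\end{proposition}

\begin{proof}
We first check that $\Phi(\mathcal X)\subset\mathcal X$.

\emph{Owned and remote modes.} For an owned mode $\eta$, and with $\xi=\xi_s$,
\[
\hat c_{\xi\eta}=\bigl(c_{\xi\eta}-\sR_{\xi\eta}(c)-\beta_\xi\delta_{\xi\eta}\bigr)-e^{\kappa_s+\kappa_\eta}\bigl(R^1(a_s-e_s)\bigr)_\eta+e^{\kappa_s+\kappa_\eta}(k_s)_\eta .
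\]
The first term is at most $w_{\xi\eta}/2$ by \eqref{target}. The second is at most $2e^{-2\kappa_s}$ by \eqref{bounds}. The third vanishes unless $\kappa_\eta\le C_1N_s$, and is then at most $e^{-\kappa_s}$. Hence $|\hat c_{\xi\eta}|\le w_{\xi\eta}$. The remote part of $\hat\chi_s$ has norm at most $4e^{-K\kappa_s}\le4e^{-2BN_s}$.

\emph{Later tags.} For parallel sites $s,s'$ we claim that
\begin{equation}\label{orth}
\ip{k_s-\chi_s}{\sM f_{s'}}=0\qquad\text{if $m_{s'}>M_s$, or if both sites are exits}.
\end{equation}
Indeed, $k_s-\chi_s=J_sg$ lies in the sectors $m\le M_s$, which settles the first case. Suppose that both sites are exits and $m_{s'}\le M_s$. Then $f_{s'}$ has frequency at most $2M_s$, so the product equals $\ip g{f_{s'}}$ by Lemma~\ref{design}(b). This is zero, because $g$ is at the port $\rm t$ and $f_{s'}$ is at the port $\rm w$.

Let $s\prec s'$ be not crossing. Then \eqref{orth} applies, and $N_{s'}\ge N_s$. Hence
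\[
\ip{k_s}{a_{s'}}-(\chi_s)_{\xi_{s'}}=\ip{\chi_s}{\varepsilon_{s'}}+\ip{k_s}{a_{s'}-\sM f_{s'}}=O(e^{-BN_s-N_{s'}}).
\]
The product $\ip{k_{s'}}{a_s}$ obeys the same bound. If $N_{s'}\ge QN_s$, this follows directly from \eqref{bounds}. Otherwise $N_{s'}=N_s$, and the sites are both exits or both entries. Then \eqref{orth} holds with $s$ and $s'$ exchanged, and $\chi_{s'}$ vanishes on the owned mode $\xi_s$, so the same computation applies. Thus
\begin{equation}\label{later}
|(\hat\chi_s)_{\xi_{s'}}|\le Ce^{-BN_s-N_{s'}}
\end{equation}
with an absolute constant $C$. Summing over $s'$ gives $\|\hat\chi_s\|\le e^{-BN_s}$.

\emph{Thin tubes.} Let $s$ be an exit. The part $\mathsf z_s$ of $\mathsf y_s$ arrives at $s^+$ as $A_{s^+}f_{s^+}$. The rest of the forward wave has frequency above $M_s$. It contributes at most $e^{-LM_s/2+2C_1N_s}$ to $\hat p_{s^+}$. The backward wave from $s^+$ contributes at most $e^{-LM_s/2+2C_1N_{s^+}}$ to $\hat p_s$. Since $M_s\ge N_{s^+}\ge N_s$, both contributions are at most $\frac12e^{-BN_{s^+}}$.

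\emph{Nodes.} We measure the waves at the node $v$ in units of $A_v$. The input $Z_v$ produces the prescribed waves up to the error in \eqref{node}. Every other wave has size $o(1)e^{-BN_v}$ when it reaches the node, as $L\to\infty$:
\begin{itemize}
\item The rest of the forward wave of the entry $s$ has size at most $e^{-LM_s/2+2C_1N_s}$.
\item The backward wave of an exit $s$ has three parts. The parts $\sS f_s$ and $\sM^\top(k_s-\chi_s)$ have frequency at least $N_v$, and are damped by $e^{-LN_v}$. The part $\sS p_s+\sM^\top\chi_s$ has norm at most $4e^{-BN_v}$, and $\|E\|=o(1)$.
\item For $v\ne o$, the cavity emits a wave of norm at most $2\delta e^{-BN_v}$. At the root, its emission differs from $Z_o$ by at most $3\delta\mathsf t_o\le3e^{-L\nu_o}$.
\end{itemize}
So the wide-port part of $\hat p_s$ is $o(1)e^{-BN_s}$ at every exit. For $v\ne o$ we get $\hat q_v=\sigma_vg_*+o(1)e^{-BN_v}$. Since $\ip{g_\tau}{g_*}=1+O(\delta)$, both $\hat q_v$ and $\hat\sigma_v$ satisfy their bounds. At the root, $\|\hat q_o\|\le\mathsf t_o+o(1)$. The wave that returns to the entry $s$ contributes $O(e^{-LM_s/2+2L\nu_v})=O(e^{-LM_s/4})$ to $\hat p_s$. This proves that $\Phi(\mathcal X)\subset\mathcal X$.

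Each component of $\Phi$ is continuous; for $\hat\chi_s$ this uses the uniform bound \eqref{later}. Each component has relatively compact range, by \eqref{later} and the compactness of $E$ and $e^{-\kappa}$. The Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

We work at this fixed point from now on. Since $\pm\mathsf e_{\pm1}\ge5$ and $|\ip{g_\tau}{q_o}|\le4\mathsf t_o$, the point $\tau$ is not an endpoint of $[-1,1]$. Together with the equations for $\sigma_v$, this gives
\begin{equation}\label{cav}
\ip{g_\tau}{q_v}=\mathsf e_\tau\mathsf t_v\qquad\text{for all }v .
\end{equation}
The waves match in every tube. The residual
\[
r_s=R^1a_s-k_s
\]
is supported on the later tags of $s$, and $d(s,s')=0$ for every pair that is not crossing.

The definition of the amplitudes gives $A_se^{2C_1N_s}\le e^{-N_s}$ for each site outside the root cell. Consequently, all waves in the cell $v$, multiplied by their amplitudes, have norm
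\begin{equation}\label{decay}
O(e^{-N_v}),
\end{equation}
with a constant that does not depend on $v$.

\subsection{Reciprocity}

It remains to show that the reflectors return the waves $k_s$ in the later tags as well.

\begin{proposition}\label{exact}
At the fixed point, $r_s=0$ for every site $s$.
\end{proposition}

\begin{proof}
Fix $\fg\ne o$. Compare our family of waves with its translate, which assigns to the cell $v$ the waves of the cell $\fg v$. For each station, node and cavity, form the flux
\[
\ip{\text{outgoing}}{\text{translated incoming}}-\ip{\text{incoming}}{\text{translated outgoing}}
\]
over its ports. The contributions from the two ends of a tube cancel, because $E$ is symmetric. By \eqref{decay} the sum of all fluxes converges absolutely, so it is zero.

The flux of a node vanishes because $\sN$ is symmetric. The flux of a cavity vanishes by \eqref{cav} and the symmetry of $R_\tau$. By \eqref{station} and the symmetry of $\sS$ and $\mathsf r$, the flux of the site $s$ is $A_sA_{\fg s}d(s,\fg s)$. Hence
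\[
\sum_sA_sA_{\fg s}\,d(s,\fg s)=0 .
\]
By Lemma~\ref{cross}, at most one term of this sum can be nonzero. So all terms vanish, and $d(s,s')=0$ for all parallel sites.

Since $R^1$ is symmetric, it follows that $\ip{r_s}{a_{s'}}=\ip{r_{s'}}{a_s}$. If $s\prec s'$, then $\ip{r_{s'}}{e_s}=0$, and therefore
\[
(r_s)_{\xi_{s'}}=\ip{r_{s'}}{a_s-e_s}-\ip{r_s}{a_{s'}-e_{s'}} .
\]
The sum $\varrho=\sum_s\|r_s\|^2$ is finite, because $\|R^1e_s\|\le2e^{-\kappa_s}$ and \eqref{bounds} holds. Squaring and summing over the pairs gives $\varrho\le4\varrho\sum_se^{-6\kappa_s}\le\varrho/2$. Thus $\varrho=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Place in the reflectors and the cavity the balls given by the fixed point, and repeat them periodically. By Proposition~\ref{exact}, each reflector returns its true reflected wave. By \eqref{cav} and Proposition~\ref{cavity}, each cavity carries a solution with the assigned incoming and outgoing waves. These pieces glue to a weak solution $u$ on the cover, which vanishes on the walls and the balls. By \eqref{contr} and \eqref{decay}, its $H^1$ norm on the cell $v$ is $O(e^{-N_v})$.

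Define $U$ on $\Omega_0$ by summing $u$ over the fibers of the covering map, and extend it by zero. The sum converges in $H^1$, so $U$ is a weak solution. A word that represents the lattice vector $\gamma$ has length at least $|\gamma|$, and $N_v\ge Q^{12|v|}$. This gives (ii).

Let $\psi$ be the test function of Proposition~\ref{cavity} in the cavity of the cell $0$. The integral of $u$ against its copy in the cell $v$ equals $A_v\mathsf t_v$, which is zero unless $v=o$. Hence
\[
\int U(\cdot+\gamma)\,\psi=\mathsf t_o\,\delta_{\gamma0}.
\]
Every Bloch wave in (i) therefore has the integral $\mathsf t_o\ne0$ against $\psi$. For (iii), remove from $\Omega_0$ the parts $x\ge0$ of the reflectors and the finitely many closed balls in each cavity. The remaining open set is connected and periodic. On it $U$ is analytic, and $U$ does not vanish identically in the cavity of the cell $0$.

Finally, rescale the period to $1$, and $\lambda$ accordingly. For large $L$ we may translate so that the faces of $Y$ meet no reflector and no cavity. By Vitali's covering theorem, $Y\setminus\overline{\Omega_0}$ is, up to a null set, a countable union of disjoint closed balls. Add these balls to the previous ones. Since $\Omega_0$ is Lipschitz, $\mathcal V$ now consists exactly of the functions in $H^1_0(\Omega_0)$ that vanish on the balls in the reflectors and cavities. Thus $U\in\mathcal V$ and $\mathcal HU=\lambda U$.
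\end{proof}

\section{Concluding remarks}

We have shown that a triply periodic array of disjoint sound-soft spheres in a homogeneous medium can have an exactly flat band, although the eigenfunction is analytic along a connected system of channels. In particular, the coincidence of an interior and an exterior resonance studied in \cite{ALLSU} can persist over the whole Brillouin zone when the number of resonators is infinite.

The conjecture of \cite{ALLSU} for finitely many smooth resonators is not settled here. Apart from the filling of the walls, infinitely many balls are used only in Proposition~\ref{refl}. If the same family of reflection coefficients could be realized by deforming the end wall of a tube smoothly, our argument would give a flat band on a Lipschitz periodic domain. We do not know whether this is possible. It would also be of interest to decide whether a band can remain exactly flat at a fixed nonzero contrast.

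\appendix
\section{A resonant cavity with prescribed emission}

In this appendix, we construct the source of the wave. A \emph{cavity} is a circular cylinder, joined coaxially to a tube whose cross-section is the unit disc. The first part of the tube, of length $L_0$, is the \emph{neck}. Waves are measured at the end of the neck.

We use the following classical fact on small holes \cite{CM,MK}. Let $V\ge0$ be continuous and compactly supported in a domain. Remove the balls of radius $\varsigma^3V(q)/4\pi$ centered at the points $q\in\varsigma\Z^3$. As $\varsigma\to0$, the resolvents of the Dirichlet Laplacians converge to that of $-\Delta+V$. The convergence holds in norm, because the holes stay in a bounded set. It is uniform for $V$ in a compact family with supports in a fixed compact set.

\begin{proposition}\label{cavity}
For every $\nu\ge1$ there are a cavity and a constant $C$ with the following property. Let $g_*$ be a unit wave of frequency at most $\nu$, and let $0<\delta<1$. Then there are a length $L_0\le C+\log(1/\delta)$, a test function $\psi$ in the cavity, and for each $\tau\in[-1,1]$ a finite set of disjoint closed balls in the cavity, a wave $g_\tau$, a symmetric operator $R_\tau$ and a number $\mathsf e_\tau$. The last three are continuous in $\tau$ and satisfy
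\[
\|g_\tau-g_*\|\le\delta,\qquad\|R_\tau\|\le\delta,\qquad\pm\mathsf e_{\pm1}\ge5 .
\]
Whenever $\ip{g_\tau}q=\mathsf e_\tau\mathsf t$, there is a solution $u$ outside the balls with incoming wave $q$, outgoing wave $\mathsf tg_\tau+R_\tau q$, and $\int u\psi=\mathsf t$. Its $H^1$ norm on the cavity and the neck is $O(|\mathsf t|+\|q\|)$.
\end{proposition}

\begin{proof}
We first use a nonnegative potential in place of the balls, and we continue the tube to infinity. The essential spectrum then lies above $5$.

\emph{Step 1: a trapped mode without low frequencies.} Let the cavity be $\{r<R,\ -R<t<0\}$, with $R\ge2$. Fix a nonzero, smooth, axisymmetric $V_0\ge0$ with compact support in $\{r<1,\ -1<t<0\}$. Choose an angular order so large that its tube modes all have frequency above $3\nu$. In this angular order, the bottom of the spectrum of $-\Delta+V_0$ is continuous in $R$. It exceeds $1$ for $R=2$ and tends to $0$ as $R\to\infty$. For some $R$ it therefore equals $\lambda$. The corresponding eigenfunction $\Psi_0$ has no outgoing mode of frequency at most $3\nu$. After a change of sign, there is a closed ball $\mathcal B$ on which $V_0>0$ and $\Psi_0>0$.

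Suppose that $\Psi$ is $C^2(\mathcal B)$-close to $\Psi_0$ and satisfies the same equation outside a compact subset of the interior of $\mathcal B$. Then $\Psi$ is an eigenfunction for the nonnegative potential obtained by replacing $V_0$ with $\lambda+\Delta\Psi/\Psi$ in $\mathcal B$.

\emph{Step 2: simplicity.} Apply this observation to $\Psi_0+s\phi$, where $\phi\ge0$ is a nonzero test function in $\mathcal B$. The derivative of the potential at $s=0$ is $\dot V=(\Delta+\lambda-V_0)\phi/\Psi_0$. For an eigenfunction $f$ with eigenvalue $\lambda$, integration by parts gives
\[
\int\dot Vf^2=2\int\phi\,\Psi_0\,|\nabla(f/\Psi_0)|^2 .
\]
By unique continuation, this is positive unless $f$ is a multiple of $\Psi_0$. First-order perturbation theory shows that $\lambda$ is simple for small $s\ne0$. We fix such an $s$, and keep the names $V_0$ and $\Psi_0$.

\emph{Step 3: the emitted wave.} For each mode $\eta$ of frequency at most $3\nu$ there is a solution $f_\eta$ with incoming wave $e_\eta$ at $t=0$. Indeed, the solvability condition is that $\Psi_0$ has no outgoing component in this mode. Let $\phi\perp\Psi_0$ be a test function in $\mathcal B$, and let $f\perp\Psi_0$ solve $(-\Delta+V_0-\lambda)f=\phi$. By Green's formula, the outgoing coefficient of $f$ in the mode $\eta$ is $\int\phi f_\eta$. By unique continuation, $\Psi_0$ and the $f_\eta$ are linearly independent on $\mathcal B$. These coefficients can therefore be prescribed, with $\phi$ in a fixed finite-dimensional space.

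Put $\varepsilon=e^{-2L_0\nu}$ and prescribe $\varepsilon e^{L_0\kappa}g_*$. Then $\Psi=\Psi_0+f$ is an eigenfunction for a potential $V=V_0+O(\varepsilon^{1/2})$. Its outgoing wave at the end of the neck is $\varepsilon g_*+O(\varepsilon^{3/2})$.

\emph{Step 4: tuning.} Fix test functions $\psi_0$ and $\chi\ge0$ in $\mathcal B$, with $\int\psi_0\Psi_0=1$ and $\chi\ne0$. Put $V_\tau=V+\tau\varepsilon^{3/2}\chi$. As $\lambda$ is simple for $V_0$, the operator
\[
\mathcal A_\tau=-\Delta+V_\tau-\lambda+\psi_0\otimes\psi_0
\]
has a uniformly bounded inverse for large $L_0$. Let $\Phi_\tau=\mathcal A_\tau^{-1}\psi_0$, and let $\varepsilon g_\tau$ be its outgoing wave. Define $\mathsf e_\tau=\varepsilon^{-2}(1-\int\Phi_\tau\psi_0)$. Since $\Phi_0=\Psi/\int\Psi\psi_0$, the resolvent identity gives
\[
g_\tau=g_*+O(\varepsilon^{1/2}),\qquad\mathsf e_\tau=\tau\varepsilon^{-1/2}\int\chi\Phi_0^2+O(\varepsilon).
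\]
Let $f_q$ solve $\mathcal A_\tau f_q=0$ with incoming wave $q$, and let $R_\tau q$ be its outgoing wave. Then $R_\tau$ is symmetric and $\|R_\tau\|=O(e^{-L_0})$. Green's formula gives $\int f_q\psi_0=\varepsilon\ip{g_\tau}q$.

If $\ip{g_\tau}q=\mathsf e_\tau\mathsf t$, then $u=\varepsilon^{-1}\mathsf t\,\Phi_\tau+f_q$ satisfies $\int u\psi_0=\varepsilon^{-1}\mathsf t$. Hence $(-\Delta+V_\tau-\lambda)u=0$. With $\psi=\varepsilon\psi_0$ and $L_0=C+\log(1/\delta)$, all the assertions hold for the potentials $V_\tau$, with strict inequalities.

\emph{Step 5: balls.} Replace $V_\tau$ by the balls described before the proposition. Their radii depend continuously on $\tau$. The quantities $g_\tau$, $R_\tau$ and $\mathsf e_\tau$ are defined through $\mathcal A_\tau^{-1}$, so they converge uniformly in $\tau$ as $\varsigma\to0$. The identities of Step~4 hold exactly for the operator with balls. A small $\varsigma$ completes the proof.
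\end{proof}

\end{document}
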